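\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Asymptotics of $q$-orthogonal polynomials]{Asymptotic behaviours of $q$-orthogonal polynomials from an orthogonal decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the asymptotic formulae of Joshi and Lasic Latimer for $q$-orthogonal polynomials $P_n$, their norms and their recurrence coefficients, with the same error $O(q^n)$. The Riemann-Hilbert error analysis of the original proof is replaced by one application of Pythagoras' theorem, which compares $P_n$ with an explicit polynomial. The weight may be complex, and need not be even or analytic.
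\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Polynomials orthogonal on the lattice $\{\pm q^k\}_{k\ge0}$, where $0<q<1$, behave very differently from those orthogonal on an interval. As the degree grows, their mass moves towards the accumulation point of the lattice, and their leading behaviour comes to depend only on the form of the weight near that point.

Let $\alpha>-1$, and let $\{P_n(x)\}_{n=0}^\infty$ be monic polynomials, with $\deg P_n=n$, such that
\begin{equation}\label{orth}
\int_{-1}^1P_n(x)P_j(x)\,|x|^\alpha w(x)\,d_qx=\gamma_n\delta_{n,j}.
\end{equation}
The integral is the Jackson integral of Equation \eqref{Jackson}. We write the recurrence relation as
\begin{equation}\label{recurrence}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_nP_{n-1}(x),\qquad a_n=\frac{\gamma_n}{\gamma_{n-1}}.
\end{equation}
Joshi and Lasic Latimer \cite{JL} used a Riemann-Hilbert problem (RHP) to determine $P_n$, $\gamma_n$ and $a_n$ as $n\to\infty$, with error $O(q^n)$, for analytic weights with $w(x)=1+O(x^2)$.

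Our purpose is to give a short proof of their two main results, which are Theorems \ref{main1} and \ref{main2} below. We compare $P_n$ with the explicit monic orthogonal polynomial $H_n$ of the weight $w_0(x)=(q^2x^2;q^2)_\infty$. In the Hilbert space of $w_0$, both $H_n$ and $f=(w/w_0)P_n$ are orthogonal to all polynomials of degree less than $n$. Therefore
\[
\|P_n-H_n\|^2+\|H_n-f\|^2=\|P_n-f\|^2=\|(w_0/w-1)f\|^2 .
\]
The same orthogonality forces $f$ to concentrate where $|x|=O(q^{n/2})$, and there $w_0/w-1=O(q^n)$. The first term on the left then controls $P_n$, and the second controls $\gamma_n$.

\subsection{Background}
For particular families, asymptotics can be read off from explicit formulae. In 1992, Koornwinder and Swarttouw \cite{KS} obtained the Hahn-Exton $q$-Bessel function as a limit of little $q$-Jacobi polynomials. Our Lemma \ref{model asym}(i) is a limit of this kind, with a rate. For general weights, Van Assche and Van Baelen \cite{VV} found the distribution of the zeros and the leading exponential order of the norms. In 2021, Joshi and Lasic Latimer formulated a RHP for $q$-orthogonal polynomials \cite{JL0}, and in \cite{JL} they derived from it the results considered here. Their proof transforms the RHP in four steps, solves a model RHP through a connection problem for a $q$-difference equation, and estimates the solution of a further RHP on a contour with infinitely many components. The method was later applied to discrete $q$-Freud II polynomials \cite{JL2} and to multiple $q$-orthogonal polynomials \cite{L}. We know of no other proof of the results of \cite{JL}.

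Comparison of two weights is an old idea. Korous' theorem \cite[Theorem 7.1.3]{Szego} is proved by expanding the polynomials of one weight in those of another. More recently, Simanek \cite{Simanek} and Saff and Stylianopoulos \cite{SS} deduced pointwise asymptotics from closeness in $L^2$. Their general results concern positive measures and points away from the support. Here the weight need not be positive, and estimates are required at the accumulation point of the support. Our Lemmas \ref{tail} and \ref{compare} can be viewed as a quantitative instance of the stability of projection methods under compact perturbations \cite{GF}.

The polynomials $H_n$ are the known generalised discrete $q$-Hermite I polynomials \cite{JMB}, which are built from little $q$-Laguerre polynomials \cite[Section 14.20]{KLS}. They already appear in \cite{JL}, where they serve to evaluate two constants once the asymptotic analysis is complete. We prove everything that we need about them.

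\subsection{Notation and previous results in the literature}
We write $(y;p)_k=\prod_{l=0}^{k-1}(1-yp^l)$ for $0\le k\le\infty$, and use the unnormalised Jackson integral
\begin{equation}\label{Jackson}
\int_{-1}^1f(x)\,d_qx=\sum_{k=0}^\infty\bigl(f(q^k)+f(-q^k)\bigr)q^k .
\end{equation}
We also set
\[
Q=q^2,\qquad A=q^{1+\alpha}\in(0,1),\qquad \kappa=2(Q;Q)_\infty^2,\qquad
\qbin Nk=\frac{(Q^{N-k+1};Q)_k}{(Q;Q)_k}.
\]
The Gaussian coefficient $\qbin Nk$ lies between $0$ and $1/(Q;Q)_\infty$, and vanishes for $k>N$. The only $q$-series identities used in the proofs are the finite $q$-binomial theorem and Euler's identity \cite[Appendix II]{GR}:
\begin{align}
\sum_{r=0}^N\qbin Nr Q^{\binom r2}X^rY^{N-r}&=\prod_{l=0}^{N-1}(Y+Q^lX),\label{binomial}\\
\sum_{l=0}^\infty\frac{s^l}{(Q;Q)_l}&=\frac1{(s;Q)_\infty},\qquad |s|<1.\label{Euler}
\end{align}
Constants denoted by $C$, or implied by $O$, may depend on $q$, $\alpha$, $w$ and on any parameter declared to be fixed. They never depend on the degree or on the point of evaluation.

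\begin{definition}\label{admissible}
A complex function $w$ on $\{\pm q^k\}_{k\ge0}$ is \emph{weakly admissible} if there is a constant $c$ such that $w(x)\ne0$ and $|w(x)-1|\le cx^2$ at every point $x$ of this lattice.
\end{definition}

Every weight that is admissible in the sense of \cite{JL} is weakly admissible. Indeed, such a weight has no zeros on the lattice and satisfies $|w(\pm q^k)-1|<cq^{2k}$ for large $k$, and the finitely many remaining points are covered by enlarging $c$.

\begin{definition}\label{limit functions}
For $0<\lambda<1$, let
\begin{equation}\label{F}
F(y;\lambda)=\sum_{k=0}^\infty\frac{(-\lambda)^kQ^{\binom k2}}{(Q;Q)_k}\,(Q^{k+1}y;Q)_\infty ,
\end{equation}
and define
\[
\psi(t)=F(t^2;A),\qquad \varphi(t)=-\frac A\kappa\,t\,F(Qt^2;AQ).
\]
\end{definition}

These functions are entire, because $|(Q^{k+1}y;Q)_\infty|\le(-|y|;Q)_\infty$. Up to elementary factors they are Hahn-Exton $q$-Bessel functions \cite{KS}, although we do not use this. In \cite{JL}, $\psi$ and $\varphi$ are defined as entries of the solution to a model RHP. We prove in Lemma \ref{identify} that the two definitions agree.

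\subsection{Main results}
The first theorem describes the polynomials near the origin and in the rest of the unit disc.

\begin{theorem}\label{main1}
Let $\alpha>-1$, let $w$ be weakly admissible, and let the monic polynomials $P_n$ satisfy Equation \eqref{orth}. Fix an integer $m\ge1$ and put $t=zq^{-n/2}$. As $n\to\infty$ through even integers,
\begin{align}
(-1)^{\frac n2}q^{-\frac n2(\frac n2-1)}P_n(z)&=\psi(t)+O(q^n),\label{in1}\\
(-1)^{\frac n2}q^{\frac n2(\frac n2-1+\alpha)}\gamma_{n-1}^{-1}P_{n-1}(z)&=\varphi(t)+O(q^n),\label{in2}
\end{align}
uniformly for $|t|\le q^{-m-1/2}$, and
\begin{align}
P_n(z)&=z^n(z^{-2};q^2)_\infty+O(q^n),\label{out1}\\
P_{n-1}(z)&=z^{n-1}(z^{-2};q^2)_\infty+O(q^n),\label{out2}
\end{align}
uniformly for $q^{n/2-m-1/2}<|z|\le1$.
\end{theorem}

The second theorem describes the norms and the coefficients $a_n$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, as $n\to\infty$ through even integers,
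\begin{align*}
\gamma_n&=q^{n(n-1+\alpha)/2}\bigl(2(q^2;q^2)_\infty^2+O(q^n)\bigr),\\
\gamma_{n-1}&=q^{\frac{n-2}2(n-1+\alpha)}\bigl(2(q^2;q^2)_\infty^2+O(q^n)\bigr),\\
a_n&=q^{n-1+\alpha}\bigl(1+O(q^n)\bigr).
\end{align*}
\end{theorem}

\begin{remark}
The proof also gives $b_n=O(q^{3n/2})$; see Remark \ref{bn}. The estimate recorded in \cite{JL} is $b_n=o(q^n)$.
\end{remark}

\subsection{Outline}
Section \ref{model section} contains the estimates for the model polynomials $H_n$. In Section \ref{proof section} we compare $P_n$ with $H_n$ and prove both theorems. This is the only step that involves $w$. Section \ref{RHP section} checks that $\psi$ and $\varphi$ are the functions of the same names in \cite{JL}. Appendix \ref{app} verifies the classical orthogonality relation for $H_n$.

\section{Proofs of main results}
Let $w_0(x)=(Qx^2;Q)_\infty$. On the lattice $\{\pm q^k\}_{k\ge0}$ we have $(Q;Q)_\infty\le w_0\le1$ and $w_0(x)=1+O(x^2)$. We work in the Hilbert space of functions on this lattice with inner product
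\[
\langle f_1,f_2\rangle=\int_{-1}^1f_1(x)\overline{f_2(x)}\,|x|^\alpha w_0(x)\,d_qx
\]
and norm $\|\cdot\|$.

\subsection{The model polynomials as $n\to\infty$}\label{model section}

\begin{definition}
Let $\pi_r(y)=\prod_{l=0}^{r-1}(y-Q^l)$ and
\begin{equation}\label{L}
L_N(y;\lambda)=\sum_{k=0}^N\qbin Nk(\lambda Q^{N-1})^k\,\pi_{N-k}(y).
\end{equation}
The \emph{model polynomials} are the real monic polynomials
\[
H_{2N}(z)=L_N(z^2;A),\qquad H_{2N+1}(z)=zL_N(z^2;AQ).
\]
\end{definition}

The following classical fact is proved in Appendix \ref{app}.

\begin{lemma}\label{model orth}
The polynomials $H_j$ are mutually orthogonal. If $j=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $\lambda=AQ^\varepsilon$, then
\begin{equation}\label{eta}
\eta_j:=\|H_j\|^2=2\lambda^NQ^{N(N-1)}\,\frac{(Q;Q)_\infty(Q;Q)_N}{(\lambda Q^N;Q)_\infty}.
\end{equation}
\end{lemma}

In particular,
\begin{equation}\label{eta asym}
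\begin{aligned}
\eta_{2N}&=q^{N(2N-1+\alpha)}\bigl(\kappa+O(Q^N)\bigr),\\
\eta_{2N-1}&=q^{(N-1)(2N-1+\alpha)}\bigl(\kappa+O(Q^N)\bigr),
\end{aligned}
\end{equation}
and so $\eta_j/\eta_{j-1}=O(q^j)$ for both parities of $j$.

Both regimes of Theorem \ref{main1} are visible in the sum \eqref{L}.

\begin{lemma}\label{model asym}
Fix $0<\lambda<1$ and $R>0$. As $N\to\infty$, the following hold uniformly in $y$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $(-1)^NQ^{-\binom N2}L_N(Q^Ny;\lambda)=F(y;\lambda)+O(Q^N)$ for $|y|\le R$.
\item $L_N(y;\lambda)=y^N(y^{-1};Q)_\infty+O(Q^N)$ for $Q^N\le|y|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\pi_{N-k}(Q^Ny)=(-1)^{N-k}Q^{\binom{N-k}2}(Q^{k+1}y;Q)_{N-k}$ and $\binom{N-k}2+k(N-1)=\binom N2+\binom k2$. Hence Equation \eqref{L} gives
\begin{equation}\label{FN}
\begin{aligned}
F_N(y;\lambda)&:=(-1)^NQ^{-\binom N2}L_N(Q^Ny;\lambda)\,(Q^{N+1}y;Q)_\infty\\
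&\phantom{:}=\sum_{k=0}^\infty\qbin Nk(-\lambda)^kQ^{\binom k2}(Q^{k+1}y;Q)_\infty .
\end{aligned}
\end{equation}
For every $k\ge0$,
\[
0\le\frac1{(Q;Q)_k}-\qbin Nk=\frac{1-(Q^{N-k+1};Q)_k}{(Q;Q)_k}\le CQ^{N-k}.
\]
For $k\le N$ this follows from $1-\prod(1-s_l)\le\sum s_l$, where $s_l\in[0,1]$, and for $k>N$ it holds because $Q^{N-k}>1$. Since $\sum_kQ^{\binom k2-k}$ converges, comparison with Equation \eqref{F} shows that $F_N=F+O(Q^N)$ for $|y|\le R$. It remains to divide by $(Q^{N+1}y;Q)_\infty=1+O(Q^N)$.

(ii) For $|y|\le1$ and all $r$ we have $|\pi_r(y)|\le(-1;Q)_\infty$. The terms of Equation \eqref{L} with $k\ge1$ are therefore bounded by a geometric series, and $L_N(y;\lambda)=\pi_N(y)+O(Q^N)$. If also $|y|\ge Q^N$, then
\[
y^N(y^{-1};Q)_\infty=\pi_N(y)\,(Q^N/y;Q)_\infty=\pi_N(y)\bigl(1+O(Q^N/|y|)\bigr).
\]
This too is $\pi_N(y)+O(Q^N)$, because $\pi_N(y)=(y-Q^{N-1})\pi_{N-1}(y)=O(|y|)$.
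\end{proof}

To pass from norms to pointwise values we use the majorant
\[
M_n(z)=\prod_{i=0}^{n-1}\bigl(|z|+q^{\lfloor i/2\rfloor}\bigr).
\]

\begin{lemma}\label{evaluation}
If $p$ is a polynomial of degree less than $n$, then
\[
|p(z)|\le C\,\frac{\|p\|}{\|H_n\|}\,M_n(z)\qquad\text{for all }z\in\mathbb C.
\]
\end{lemma}

\begin{proof}
Write $j=2N+\varepsilon$ and $\lambda=AQ^\varepsilon$ as in Lemma \ref{model orth}. The number $(|z|+q^l)^2$ is at least $|z^2-Q^l|$ and at least $Q^l$. Using the first bound for $l<N-k$ and the second for $N-k\le l<N$, we obtain
\[
M_j(z)\ge|z^\varepsilon\pi_{N-k}(z^2)|\,Q^{k(N-1)-\binom k2},\qquad 0\le k\le N.
\]
By Equation \eqref{L}, it follows that
\[
|H_j(z)|\le M_j(z)\sum_{k=0}^N\qbin Nk\lambda^kQ^{\binom k2}\le CM_j(z).
\]
Next, $M_j(0)^2=Q^{N(N-1)+\varepsilon N}$, so by Equation \eqref{eta} the ratio of $\eta_j$ to $A^{j/2}M_j(0)^2$ lies between two positive constants. Since $M_j(z)/M_j(0)$ is nondecreasing in $j$, and $A<1$,
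\[
\sum_{j<n}\frac{|H_j(z)|^2}{\eta_j}
\le C\,\frac{M_n(z)^2}{M_n(0)^2}\sum_{j<n}A^{-j/2}
\le C\,\frac{M_n(z)^2}{\eta_n}.
\]
Now expand $p$ in $H_0,\dots,H_{n-1}$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proof section}
We first show that a function orthogonal to the polynomials of low degree is concentrated near the origin.

\begin{lemma}\label{tail}
If $\|f\|<\infty$ and $f$ is orthogonal to all polynomials of degree less than $n$, then $\|x^2f\|\le Cq^n\|f\|$.
\end{lemma}

\begin{proof}
Our measure is finite and has bounded support, so polynomials are dense by Weierstrass' theorem. Thus the $e_j=H_j/\sqrt{\eta_j}$ form an orthonormal basis. The measure is even, so their recurrence relation is
\[
xe_j=\beta_{j+1}e_{j+1}+\beta_je_{j-1},\qquad \beta_0=0,\quad \beta_j=\sqrt{\eta_j/\eta_{j-1}}=O(q^{j/2}).
\]
Applying it twice gives $\|x^2e_j\|\le Cq^j$. By hypothesis $f=\sum_{j\ge n}f_je_j$, and hence, by the Cauchy-Schwarz inequality,
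\[
\|x^2f\|\le C\sum_{j\ge n}|f_j|\,q^j\le Cq^n\|f\|.\qedhere
\]
\end{proof}

The next lemma is the main step. It applies to both parities of $n$.

\begin{lemma}\label{compare}
In the setting of Theorem \ref{main1}, for all large $n$ we have
\begin{equation}\label{norm compare}
\|P_n-H_n\|\le Cq^n\|H_n\|,\qquad |\gamma_n-\eta_n|\le Cq^n\eta_n,
\end{equation}
and
\begin{equation}\label{point compare}
|P_n(z)-H_n(z)|\le Cq^nM_n(z)\qquad\text{for all }z\in\mathbb C.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=(w/w_0)P_n$, a bounded function on the lattice. By Equation \eqref{orth}, $\langle f,x^i\rangle=0$ for $0\le i<n$, and $\langle f,H_n\rangle=\gamma_n$.

The weight $w$ has no zeros and tends to $1$ at the origin, so $|w|$ is bounded below on the lattice. Hence $|w_0/w-1|\le Cx^2$ there, and $|P_n-f|\le Cx^2|f|$. The polynomial $P_n-H_n$ has degree less than $n$, so it is orthogonal to both $H_n$ and $f$. Pythagoras' theorem and Lemma \ref{tail} give
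\begin{equation}\label{Pythagoras}
\|P_n-H_n\|^2+\|H_n-f\|^2=\|P_n-f\|^2\le C\|x^2f\|^2\le Cq^{2n}\|f\|^2.
\end{equation}
In particular $\|f\|\le\|H_n\|+Cq^n\|f\|$, so that $\|f\|\le2\|H_n\|$ for large $n$. Both $\|P_n-H_n\|$ and $\|H_n-f\|$ are then at most $Cq^n\|H_n\|$. Since $\gamma_n-\eta_n=\langle f-H_n,H_n\rangle$, this proves Equation \eqref{norm compare}. Equation \eqref{point compare} follows from Lemma \ref{evaluation} with $p=P_n-H_n$.
\end{proof}

The theorems now follow by substitution.

\begin{proof}[Proof of Theorem \ref{main1}]
Write $n=2N$, so that $z=q^Nt$ and $Q^N=q^n$. For $|t|\le q^{-m-1/2}$,
\begin{gather*}
M_n(z)=q^{N(N-1)}\prod_{l=1}^N(1+q^l|t|)^2=O\bigl(q^{N(N-1)}\bigr),\\
M_{n-1}(z)\le q^{1-N}M_n(z)=O\bigl(q^{(N-1)^2}\bigr).
\end{gather*}
Moreover, $H_n(z)=L_N(Q^Nt^2;A)$ and $H_{n-1}(z)=q^Nt\,L_{N-1}(Q^{N-1}\cdot Qt^2;AQ)$. Equation \eqref{point compare} and Lemma \ref{model asym}(i) therefore give
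\begin{align*}
P_n(z)&=(-1)^Nq^{N(N-1)}\bigl(F(t^2;A)+O(q^n)\bigr),\\
P_{n-1}(z)&=(-1)^{N-1}q^{(N-1)^2+1}\bigl(tF(Qt^2;AQ)+O(q^n)\bigr).
\end{align*}
The first line is Equation \eqref{in1}. By Equations \eqref{eta asym} and \eqref{norm compare},
\[
q^{N(N-1+\alpha)}\,q^{(N-1)^2+1}\,\gamma_{n-1}^{-1}=A/\kappa+O(q^n),
\]
so the second line gives Equation \eqref{in2}.

Now let $q^{N-m-1/2}<|z|\le1$. Both $M_n(z)$ and $M_{n-1}(z)$ are at most $(-1;q)_\infty^2$, so $P_n(z)=H_n(z)+O(q^n)$ and $P_{n-1}(z)=H_{n-1}(z)+O(q^n)$. Since $Q^{N-1}\le|z^2|\le1$, Lemma \ref{model asym}(ii) applies to both $L_N(z^2;A)$ and $L_{N-1}(z^2;AQ)$. This proves Equations \eqref{out1} and \eqref{out2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Equation \eqref{norm compare}, we may replace $\eta$ by $\gamma$ in Equation \eqref{eta asym}. With $n=2N$, this gives the formulae for $\gamma_n$ and $\gamma_{n-1}$. Their quotient is the formula for $a_n$.
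\end{proof}

\begin{remark}\label{bn}
Let $p_n$ be the coefficient of $z^{n-1}$ in $P_n$. By parity $H_n$ has no such term, so $p_n=\langle P_n-H_n,H_{n-1}\rangle/\eta_{n-1}$. Equation \eqref{norm compare} gives $|p_n|\le Cq^n\sqrt{\eta_n/\eta_{n-1}}=O(q^{3n/2})$. By Equation \eqref{recurrence}, $b_n=p_n-p_{n+1}=O(q^{3n/2})$.
\end{remark}

\section{On the relation of $\psi$ and $\varphi$ to the model RHP}\label{RHP section}
Theorems \ref{main1} and \ref{main2} are now proved. This section serves only to match Definition \ref{limit functions} with the definition used in \cite{JL}.

Let $\Lambda=\{\pm q^k\}_{k\in\mathbb Z}$, and split it into $\Lambda_-=\{x\in\Lambda:|x|\le1\}$ and $\Lambda_+=\Lambda\setminus\Lambda_-$. Let $\Gamma$ be a rectifiable Jordan curve whose interior $\mathcal D_-$ contains $\Lambda_-\cup\{0\}$ and whose exterior $\mathcal D_+$ contains $\Lambda_+$. Put
\[
g(t)=w_0(t)\,(t^{-2};Q)_\infty,\qquad h(t)=\sum_{x\in\Lambda_-}\frac{|x|^{1+\alpha}}{t-x}+h_+(t),
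\]
where $h_+$ is any meromorphic function on $\mathbb C$ whose only poles are simple poles at the points $x\in\Lambda_+$, with residues $|x|^{1+\alpha}$. The choice made in \cite{JL} is $h(t)=\sum_{k\in\mathbb Z}2tq^{k(1+\alpha)}/(t^2-q^{2k})$. That series diverges for $\alpha\ge1$, so we allow any $h_+$ in order to cover all $\alpha>-1$. Such an $h_+$ exists by Mittag-Leffler's theorem, and the conclusion below does not depend on it.

\begin{definition}[Model RHP, \cite{JL}]
Find a $2\times2$ matrix function $\mathcal W$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathcal W$ is analytic off $\Gamma$, apart from simple poles on $\Lambda_+$.
\item Its boundary values $\mathcal W^\pm$ on $\Gamma$, taken from $\mathcal D_\pm$, are continuous, and
\[
\mathcal W^+=\mathcal W^-\begin{bmatrix}g^{-1}&gh\\0&g\end{bmatrix}.
\]
\item For each fixed $r>0$, $\mathcal W(t)=I+O(1/|t|)$ as $t\to\infty$ with $\operatorname{dist}(t,\Lambda_+)>r$.
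\item At each $x\in\Lambda_+$,
\[
\operatorname*{Res}_{t=x}\mathcal W(t)=\lim_{t\to x}\mathcal W(t)\begin{bmatrix}0&0\\(t-x)g(t)^{-2}h(t)^{-1}&0\end{bmatrix}.
\]
\end{enumerate}
\end{definition}

In \cite{JL}, $(\psi,\varphi)^T$ is defined to be the entire extension of the first column of $\mathcal W|_{\mathcal D_-}$.

\begin{lemma}\label{identify}
The model RHP has exactly one solution. In $\mathcal D_-$ its first column is $u=(\psi,\varphi)^T$, with $\psi$ and $\varphi$ as in Definition \ref{limit functions}.
\end{lemma}

\begin{proof}
As is usual for orthogonal polynomials (see \cite{JL0}), the second column comes from a Cauchy transform of the first, and uniqueness comes from the determinant.

\textbf{Existence.} In the notation of Equation \eqref{FN}, put
\[
u_N(t)=\begin{bmatrix}F_N(t^2;A)\\-A\kappa^{-1}tF_{N-1}(Qt^2;AQ)\end{bmatrix}.
\]
Then $u_N\to u$ locally uniformly, and
\[
u_N(t)=(-1)^Nw_0(q^Nt)\begin{bmatrix}q^{-N(N-1)}H_{2N}(q^Nt)\\A\kappa^{-1}q^{-(N-1)^2-1}H_{2N-1}(q^Nt)\end{bmatrix}.
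\]
At $y=Q^{-l}$, $l\ge0$, the product $(Q^{k+1}y;Q)_\infty$ vanishes for $k<l$ and lies in $(0,1]$ for $k\ge l$. Thus $|F_N(Q^{-l};\lambda)|\le CQ^{\binom l2}$. So $u_N$ and $u$ decay on $\Lambda_+$ faster than any power of $|x|$, uniformly in $N$, and we may define
\[
E(t)=\sum_{x\in\Lambda}\frac{u(x)|x|^{1+\alpha}}{t-x},\qquad v=E-hu .
\]
The function $v$ is entire. Indeed, $\Lambda_-$ contributes the entire function $\sum_{x\in\Lambda_-}|x|^{1+\alpha}\frac{u(x)-u(t)}{t-x}$, and the poles on $\Lambda_+$ cancel. We claim that a solution is
\[
\mathcal W=[\,u,\ v\,]\ \text{ in }\mathcal D_-,\qquad \mathcal W=[\,u/g,\ gE\,]\ \text{ in }\mathcal D_+ .
\]
Condition (i) holds because the zeros of $g$ in $\mathcal D_+$ are the points of $\Lambda_+$, and they are simple. Condition (ii) is the identity $E=hu+v$. Condition (iv) holds because $E/h=u+v/h\to u(x)$ as $t\to x\in\Lambda_+$. It remains to check (iii), where we may replace $g$ by $w_0$, since $g/w_0=1+O(|t|^{-2})$.

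For the first column, Equation \eqref{F} gives
\[
\frac{\psi(t)}{w_0(t)}=\sum_{k=0}^\infty\frac{(-A)^kQ^{\binom k2}}{(Q;Q)_k(Qt^2;Q)_k},\qquad
\frac{\varphi(t)}{w_0(t)}=-\frac{At}\kappa\sum_{k=0}^\infty\frac{(-AQ)^kQ^{\binom k2}}{(Q;Q)_k(Qt^2;Q)_{k+1}}.
\]
If $\operatorname{dist}(t,\Lambda_+)>r$, then $|1-Q^lt^2|=Q^l|q^{-l}-t|\,|q^{-l}+t|\ge rq^l$. We keep the factor $1-Qt^2$ in each denominator where it occurs, and use this bound for $l\ge2$. The remaining series converge, as their terms are at most $C^{k+1}q^{k^2/2}$. Hence $\psi/w_0=1+O(|t|^{-2})$ and $\varphi/w_0=O(1/|t|)$.

For the second column, let $G_N(t)=(Qt^2;Q)_N$ and fix $t\notin\Lambda\cup\{0\}$. The quotient $(G_N(t)-G_N(x))/(t-x)$ is a polynomial in $x$ with leading term $(-1)^Nq^{N(N+1)}x^{2N-1}$. Since $w_0$ vanishes on $\Lambda_+$, the substitution $x=q^{-N}s$ and Lemma \ref{model orth} give
\[
\sum_{x\in\Lambda}\frac{G_N(t)-G_N(x)}{t-x}\,u_N(x)|x|^{1+\alpha}
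=\begin{bmatrix}0\\ \kappa^{-1}q^{-(N-1)(2N-1+\alpha)}\eta_{2N-1}\end{bmatrix}.
\]
The product $G_N(x)u_N(x)$ vanishes on $\Lambda_+$, as it contains the factor $G_N(x)w_0(q^Nx)=w_0(x)$. We may therefore let $N\to\infty$ by dominated convergence. By Equation \eqref{eta asym}, the result is
\[
w_0(t)E(t)=\begin{bmatrix}0\\1\end{bmatrix}+\sum_{x\in\Lambda_-}\frac{w_0(x)u(x)|x|^{1+\alpha}}{t-x},
\]
and the last sum is $O(1/|t|)$. This proves (iii).

\textbf{Uniqueness.} Condition (iv) says that $\mathcal W\left[\begin{smallmatrix}1&0\\-g^{-2}h^{-1}&1\end{smallmatrix}\right]$ is analytic at each point of $\Lambda_+$. This triangular factor and the jump matrix both have determinant $1$, so $\det\mathcal W$ is entire. It tends to $1$ on the circles $|t|=q^{-l-1/2}$ as $l\to\infty$, and so equals $1$ by the maximum principle. If $\mathcal W_1$ is another solution, the triangular factors and the jumps cancel in $\mathcal W_1\mathcal W^{-1}$. This matrix is therefore entire, and equals $I$ by the same argument.
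\end{proof}

\section{Conclusion}
We have recovered the main results of \cite{JL} from the orthogonal decomposition in Equation \eqref{Pythagoras} and the explicit sum in Equation \eqref{L}. The weight enters only through the inequality $|w_0/w-1|\le Cx^2$ on the lattice. This explains why the limits are independent of $w$, why positivity and analyticity are unnecessary, and why the error is of order $q^n$.

It would be interesting to know whether a similar comparison simplifies the analysis of the discrete $q$-Freud II polynomials \cite{JL2}, whose lattice is unbounded, or of multiple $q$-orthogonal polynomials \cite{L}, for which there is no single inner product.

\appendix
\section{Orthogonality of the model polynomials}\label{app}

\begin{proof}[Proof of Lemma \ref{model orth}]
The product $\pi_r(Q^l)(Q^{l+1};Q)_\infty$ vanishes for $0\le l<r$, and equals $(-1)^rQ^{\binom r2}(Q;Q)_\infty/(Q;Q)_{l-r}$ for $l\ge r$. By Equation \eqref{Euler},
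\[
\sum_{l=0}^\infty s^l\,\pi_r(Q^l)(Q^{l+1};Q)_\infty=(-s)^rQ^{\binom r2}\frac{(Q;Q)_\infty}{(s;Q)_\infty},\qquad|s|<1.
\]
For an integer $i\ge0$, take $s=\lambda Q^i$, put $r=N-k$ in Equation \eqref{L}, and apply Equation \eqref{binomial}:
\begin{align*}
\langle H_j,x^{2i+\varepsilon}\rangle
&=2\sum_{l=0}^\infty(\lambda Q^i)^lL_N(Q^l;\lambda)(Q^{l+1};Q)_\infty\\
&=\frac{2(Q;Q)_\infty}{(\lambda Q^i;Q)_\infty}\sum_{r=0}^N\qbin Nr Q^{\binom r2}(-\lambda Q^i)^r(\lambda Q^{N-1})^{N-r}\\
&=\frac{2(Q;Q)_\infty}{(\lambda Q^i;Q)_\infty}\,\lambda^N\prod_{l=0}^{N-1}\bigl(Q^{N-1}-Q^{i+l}\bigr).
\end{align*}
For $i<N$, the factor with $l=N-1-i$ is zero. Powers of $x$ of the opposite parity are orthogonal to $H_j$ by symmetry. Thus $H_j$ is orthogonal to all polynomials of lower degree, and the case $i=N$ gives Equation \eqref{eta}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

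\bibitem{GF} I. C. Gohberg and I. A. Fel'dman, \emph{Convolution Equations and Projection Methods for Their Solution}, American Mathematical Society, 1974.

\bibitem{JMB} M. S. Jazmati, K. Mezlini and N. Bettaibi, \emph{Generalized $q$-Hermite polynomials and the $q$-Dunkl heat equation}, Bull. Math. Anal. Appl. \textbf{6} (2014), no.~4, 16--43.

\bibitem{JL0} N. Joshi and T. Lasic Latimer, \emph{On a class of $q$-orthogonal polynomials and the $q$-Riemann Hilbert Problem}, arXiv:2106.01042.

\bibitem{JL} N. Joshi and T. Lasic Latimer, \emph{Asymptotic behaviours of $q$-orthogonal polynomials from a $q$-Riemann Hilbert Problem}, arXiv:2111.11663.

\bibitem{JL2} N. Joshi and T. Lasic Latimer, \emph{Asymptotics of discrete $q$-Freud II orthogonal polynomials from the $q$-Riemann Hilbert Problem}, arXiv:2211.12658.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

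\bibitem{KS} T. H. Koornwinder and R. F. Swarttouw, \emph{On $q$-analogues of the Fourier and Hankel transforms}, Trans. Amer. Math. Soc. \textbf{333} (1992), 445--461.

\bibitem{L} T. Lasic Latimer, \emph{Asymptotics for multiple $q$-orthogonal polynomials from the RHP}, arXiv:2502.00335.

\bibitem{SS} E. B. Saff and N. Stylianopoulos, \emph{Relative asymptotics of orthogonal polynomials for perturbed measures}, arXiv:1608.01803.

\bibitem{Simanek} B. Simanek, \emph{A new approach to ratio asymptotics for orthogonal polynomials}, arXiv:1111.6348.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{VV} W. Van Assche and Q. Van Baelen, \emph{Zero distribution of orthogonal polynomials on a $q$-lattice}, arXiv:1910.12518.

\end{thebibliography}

\end{document}
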